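\documentclass[]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\wchi}{\widetilde{\chi}}
\newcommand{\inv}{^{-1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ind}{\operatorname{Ind}}
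\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[$p$-permutation equivalence and derived equivalence]{$p$-permutation equivalent blocks need not be derived equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of prime characteristic $p$. The Euler characteristic of a splendid Rickard complex is a $p$-permutation equivalence, and we examine how much of the homological algebra of a block is determined by an equivalence of the latter kind. When $p=2$, we exhibit arbitrarily large families of $p$-permutation equivalent blocks, no two of which are derived equivalent, or even stably equivalent. The blocks belong to subgroups of $\GL_3(4)^n$, and they are distinguished by modules which are endotrivial over an open subset of the support variety. In the opposite direction, we prove for every prime $p$ that $p$-permutation equivalent blocks have isomorphic Hochschild cohomology as Gerstenhaber algebras.
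\end{abstract}

\maketitle

\section{Introduction}

Let $(K,\bigO,k)$ be a sufficiently large $p$-modular system with $k$ algebraically closed, and let $A$ and $B$ be blocks of finite groups over $\bigO$. A guiding principle of block theory, going back to Brou\'e \cite{Bro90}, is that a sufficiently well-behaved correspondence between the characters of $A$ and $B$ should be explained by an equivalence of derived categories. The finest of the standard correspondences is a \textit{$p$-permutation equivalence} \cite{BX08, Lin09, BP20}: a virtual $p$-permutation $(A,B)$-bimodule $\gamma$ with twisted diagonal vertices such that $\gamma\otimes_B\gamma^\circ=[A]$ and $\gamma^\circ\otimes_A\gamma=[B]$, where $\gamma^\circ$ is the dual of $\gamma$. The Euler characteristic of a splendid Rickard complex \cite{Ric96} is such an element.

Boltje and Perepelitsky \cite{BP20} showed that a $p$-permutation equivalence induces an isotypy and preserves defect groups, fusion systems and K\"ulshammer--Puig classes. An isotypy alone is too weak to force a derived equivalence. Indeed, Galois conjugate blocks are isotypic by a theorem of Kessar \cite{Kes12}, while Benson and Kessar \cite{BK07} found Galois conjugate blocks which are not derived equivalent, and McHugh \cite{McH25} found some which are not $p$-permutation equivalent. These examples come from K\"ulshammer--Puig classes, so their method cannot separate $p$-permutation equivalent blocks. In the other direction, Huang \cite{Hua26} recently constructed Morita equivalent blocks which are not $p$-permutation equivalent.

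In their study of the Euler characteristic of an endotrivial complex, Mazza and Miller \cite{MM25} showed that an orthogonal unit of the trivial source ring need not lift to an invertible complex. They point to the corresponding problem for blocks: does a $p$-permutation equivalence imply a splendid Rickard equivalence? A splendid equivalence can be analyzed $p$-locally by means of the Brauer construction. In this paper we consider the more basic question of whether a $p$-permutation equivalence implies \textit{any} equivalence of derived or stable categories, where no such tool is available. The answer is negative. The following result is proved in Sections \ref{sec:unit}--\ref{sec:degrees}.

\begin{theorem*}
Let $p=2$ and $n\geq 2$, and set
\[G=\{(g_1,\dots,g_n)\in\GL_3(4)^n\mid \det g_1=\dots=\det g_n\}.\]
For $\epsilon\in\{\pm1\}^n$, let $B_\epsilon$ be the block of $\bigO G$ on which a tuple $(z_1,\dots,z_n)$ of scalar matrices acts as $\prod_i z_i^{\epsilon_i}$. Any two of the blocks $B_\epsilon$ are $p$-permutation equivalent. However, $k\otimes B_\epsilon$ and $k\otimes B_{\epsilon'}$ are derived equivalent, or stably equivalent, if and only if $|\sum_i\epsilon_i|=|\sum_i\epsilon_i'|$.
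\end{theorem*}

Here a stable equivalence is any $k$-linear equivalence of stable module categories; it is not assumed to be exact or of Morita type. In particular, a single $p$-permutation equivalence class can contain arbitrarily many derived equivalence classes. The smallest pair in the family is $B_{(1,1)}$ and $B_{(1,-1)}$, with defect groups of order $2^{12}$.

The examples rest on the fact that a faithful character of the center of $\SL_3(4)$ extends to a linear character of every $2$-local subgroup, although the extensions cannot be chosen compatibly. Park \cite{Par10} observed a related failure of unique gluing for the fusion system of $\operatorname{PSL}_3(p)$. The coherence condition of Boltje and Carman \cite{BC23} tolerates the incompatibility, and this produces the $p$-permutation equivalences. The stable category, on the other hand, records it as a congruence modulo $3$ between the degrees of \textit{locally endotrivial} modules on adjacent components of the support variety. The main difficulty is that a stable equivalence need not respect tensor products or the action of group cohomology. We show that it nevertheless carries our locally endotrivial modules to locally endotrivial modules. This is a local counterpart of a theorem of Carlson for $p$-groups \cite{Car98}, and the point of view is that of the gluing techniques in \cite{BBC09}.

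It is then natural to ask which derived invariants a $p$-permutation equivalence does preserve. We derive the following result, for all primes, in Section \ref{sec:hh}.

\begin{theorem*}
Let $A$ and $B$ be $p$-permutation equivalent blocks. Then there are isomorphisms of Gerstenhaber algebras $\HH^*(A)\cong\HH^*(B)$ and $\HH^*(k\otimes A)\cong\HH^*(k\otimes B)$.
\end{theorem*}

For derived equivalences over a field this is due to Rickard \cite{Ric91} and Keller \cite{Kel04}. For $p$-permutation equivalences, degree zero is Brou\'e's isomorphism of centers \cite{Bro90}, and a graded linear isomorphism follows from Linckelmann's transfer maps \cite{Lin99}. The new assertions concern the cup product and the bracket, whose preservation does not follow from additivity in the bimodule. As a consequence, none of these structures distinguishes the blocks $B_\epsilon$. We do not know whether the first theorem has an analogue for odd primes.

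\section{Preliminaries on locally endotrivial modules}\label{sec:prelim}

All modules are finitely generated, and equivalences are linear over the coefficient ring. We assume $p=2$ until Section \ref{sec:hh}. In this section, $G$ is any finite group.

\subsection{Support varieties}

Let $V_G$ be the maximal ideal spectrum of the commutative ring $H^*(G,k)$, and let $V_G(X)$ be the support of $\Ext^*_{kG}(X,X)$. We use the standard facts in \cite[Chapters 4 and 5]{Ben98} freely. In particular, support varieties are compatible with restriction, and $V_P(X)$ is the support of $H^*(P,X)$ when $P$ is a $2$-group.

If $E$ is an elementary abelian $2$-group, then $V_E=k\otimes_{\F_2}E$ and $H^*(E,k)$ is the polynomial ring $k[V_E]$, with fraction field $k(V_E)$. Let $\calV_G$ be the union of the spaces $V_E$ for $E\leq G$. Each $v\in\calV_G$ lies in $V_E$ for a unique smallest subgroup $E=E_v$, and its stabilizer is $C_G(v):=C_G(E_v)$. Quillen's stratification theorem identifies $V_G$, as a set, with $\calV_G/G$. We write $[v]$ for the image of $v$ in $V_G$, and a subscript $v$ denotes localization there. The next lemma is closely related to \cite{Ben95}.

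\begin{lemma}\label{lem:local}
Let $X$ be a $kG$-module, let $Z$ be a central subgroup of odd order acting trivially on $X$, and let $v\in\calV_G$.
\begin{enumerate}
\item Restriction $H^*(G,X)\to H^*(C_G(v),X)$ becomes an isomorphism when both sides are completed at $v$.
\item If $C_G(v)/Z$ is a $2$-group, then $[v]\in V_G(X)$ if and only if $H^*(G,X)_v\neq0$.
\item If $C_G(v)=Z\times E$ with $E$ an elementary abelian $2$-group, then $H^*(G,k)\to k[V_E]$ is \'etale at $v$, and $k[V_E]\otimes_{H^*(G,k)}H^*(G,X)\to H^*(E,X)$ is an isomorphism at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $C=C_G(v)$, and complete the cohomology of all subgroups of $G$ at the maximal ideal $[v]$ of $H^*(G,k)$. Let $e$ be the idempotent in the completion of $H^*(C,k)$ which cuts out the factor at $v$. In the Mackey formula for $e\cdot\res^G_C\tr^G_C(ex)$, the term indexed by $g$ contains the factor $\res(e)\res({}^ge)$, an idempotent for the group $C\cap{}^gC$. This is nonzero only if some point is both $C$-conjugate to $v$ and ${}^gC$-conjugate to $gv$, that is, only if $g\in C$. Therefore $e\cdot\res\tr(ex)=ex$, which gives surjectivity in (a). Taking $X=k$ and $x=1$ shows that $\tr(e)$ is a unit, so injectivity follows from $\tr(e\cdot\res x)=\tr(e)x$. Statements (b) and (c) follow from (a), as completion is faithfully flat.
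\end{proof}

We also need a standard consequence of purity of the branch locus.

\begin{lemma}\label{lem:lift}
Let $W\leq\GL(V)$ and $W'\leq\GL(V')$ be finite groups in which no nontrivial element fixes a hyperplane pointwise. Every graded isomorphism $\theta:k[V']^{W'}\to k[V]^W$ is induced by a linear isomorphism $V\to V'$ which conjugates $W$ to $W'$.
\end{lemma}
\begin{proof}
The extension $k[[V]]$ of $k[[V]]^W$ is \'etale in codimension one. By Zariski--Nagata purity, the strictly henselian regular ring $k[[V]]$ has no proper finite extension by a normal domain which is \'etale in codimension one. Hence $k[[V]]$ is the largest such extension of $k[[V]]^W$, and $\theta$ extends to an isomorphism $k[[V']]\to k[[V]]$. The associated graded map is linear, and it still extends $\theta$ because $\theta$ is graded. It conjugates $W$ to $W'$ by Galois theory.
\end{proof}

\subsection{Endotriviality at a point}

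\begin{definition}
If a $kG$-module $X$ has odd dimension, then $\End_k(X)=k\oplus\fsl(X)$, where $\fsl(X)$ is the kernel of the trace. We say $X$ is \textit{endotrivial at $v$} if it has odd dimension and $[v]\notin V_G(\fsl(X))$. In this case $\Ext^*_{kG}(X,X)_v=H^*(G,k)_v$. The property passes to duals, tensor products and restrictions. More generally, given a homomorphism $f:G'\to G$, the module $f^*X$ is endotrivial at $v$ whenever $X$ is endotrivial at $f(v)$.
\end{definition}

Let $E$ be an elementary abelian $2$-group with basis $g_1,\dots,g_r$. For $v=\sum v_i\otimes g_i\in V_E$, set $u_v=\sum v_i(g_i-1)\in kE$, so that $u_v^2=0$. For a $kE$-module $X$, set $\calH_E(X)=k(V_E)\otimes_{k[V_E]}H^*(E,X)$.

\begin{lemma}\label{lem:elab}
Let $X$ and $Y$ be $kE$-modules.
\begin{enumerate}
\item We have $\dim\calH_E(X)\equiv\dim_kX\bmod2$, and composition induces an isomorphism
\[k(V_E)\otimes_{k[V_E]}\Ext^*_{kE}(X,Y)\cong\Hom_{k(V_E)}(\calH_E(X),\calH_E(Y)).\]
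\item $X$ is endotrivial at $v$ if and only if $\ker u_v/\im u_v$, computed on $X$, is one-dimensional.
\item If $X$ is endotrivial at $v$, then $H^*(E,X)_v$ is free of rank one over $k[V_E]_v$, and for each generator $\xi$ there is $\eta\in\Ext^*_{kE}(X,k)_v$ with $\eta\xi=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims in (a) are clear for $X=k$, and follow in general from long exact sequences, by induction on $\dim_kX$.

Write $S=k[V_E]=k[y_1,\dots,y_r]$, and let $D(X)$ be $S\otimes X$ with differential $\sum y_i\otimes(g_i-1)$. By Koszul duality, $\Ext^*_{kE}(X,Y)$ is the homology of $\Hom_S(D(X),D(Y))$, compatibly with composition. The class $y_i\cdot\mathrm{id}_X$ is the extension $k[E/\ker y_i]\otimes X$, which is represented by $y_i\otimes g_i$. Thus the cup product action of $S$ agrees with the evident action if $X$ or $Y$ is trivial, and in general the two actions agree on $S'=k[y_1^2,\dots,y_r^2]$; compare \cite{CI17}. Note that localization at $v$ over $S'$ is the same as localization at $v$ over $S$.

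Both conditions in (b) force $X$ to have odd dimension. Let $D_0$ be the traceless part of $\End_S(D(X))$. We have isomorphisms of $S'$-modules
\[S\oplus H^*(E,\fsl(X))\cong\Ext^*_{kE}(X,X)\cong S\oplus H(D_0).\]
Counting minimal generators at $v$, we see that $X$ is endotrivial at $v$ if and only if $(D_0)_v$ is acyclic. Any finite free differential $S_v$-module is the sum of a contractible one and one whose differential vanishes modulo the maximal ideal. If it is acyclic, then its module of cycles is an infinite syzygy over a regular local ring, hence is free, and so the differential module is contractible. Therefore $(D_0)_v$ is acyclic if and only if its reduction at $v$ is acyclic. This says that $\End_k(\ker u_v/\im u_v)=k$, and (b) follows. In this case $D(X)_v$ is the sum of $S_v$ and a contractible module, which gives (c).
\end{proof}

\begin{construction}\label{con:degree}
Let $X$ be a $kG$-module which is endotrivial at some point of $V_E$. The graded $k[V_E]$-module $H^*(E,X)$ has rank one, so its reflexive hull is free on a homogeneous element $\xi_E(X)\in\calH_E(X)$, unique up to $k^\times$. We call its degree $d_E(X)\in\Z$ the \textit{local degree} of $X$ at $E$. For instance $d_E(\Omega^mk)=m$ if $E$ is noncyclic, and local degrees play a role similar to that of the h-marks of an endotrivial complex.

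By uniqueness, $N_G(E)$ acts on the line $k\xi_E(X)$. If $X$ is endotrivial at $v\in V_E$, then $\xi_E(X)$ generates $H^*(E,X)_v$. If moreover $v\in V_{E'}$ with $E'\leq E$, then the restriction of $\xi_E(X)$ generates $H^*(E',X)_v$, as one sees by restricting the equation $\eta\xi=1$.
\end{construction}

\section{A stable orthogonal unit of the trivial source ring}\label{sec:unit}

\begin{notation}
Set $\wL=\GL_3(4)$ and $L=\SL_3(4)$. Let $Z\leq L$ be the group of scalar matrices and $U$ the upper unitriangular group. We identify $Z=\F_4^\times=\langle\omega\rangle$ with the cube roots of unity in $k$ and in $\bigO$, and we identify the signs $\pm$ with $\pm1$. Let $e_\pm\in\bigO Z$ be the idempotent of the character $z\mapsto z^{\pm1}$.

In Sections \ref{sec:unit}--\ref{sec:degrees}, we fix $n\geq2$ and let $G\leq\wL^n$ be the group of tuples with equal determinants. For $\epsilon\in\{\pm\}^n$, set $e_\epsilon=e_{\epsilon_1}\otimes\dots\otimes e_{\epsilon_n}$ and $B_\epsilon=\bigO Ge_\epsilon$. Besides the Steinberg block, $L$ has exactly one block for each character of $Z$, and these have full defect \cite{Hum71}. Thus $e_\epsilon$ is a block idempotent of $L^n$ with defect group $U^n$. Since $C_G(U^n)\leq L^n$, it is covered by a unique block of $G$. Hence $B_\epsilon$ is a block.
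\end{notation}

Let $T(\bigO X)$ denote the trivial source ring of a finite group $X$. For $u\in T(\bigO X)$ and a $p$-subgroup $Q$, let $u_Q$ be the ordinary character of the lift to $\bigO$ of the Brauer construction $u(Q)$. We write $x_p$ for the $p$-part of $x\in X$.

\begin{theorem}[{\cite[Theorem A]{BC23}}]\label{thm:bc}
The map $u\mapsto(u_Q)_Q$ is an injective ring homomorphism. Its image consists of the conjugation-invariant tuples $(\varphi_Q)_Q$ of virtual characters of the groups $N_X(Q)/Q$ such that $\varphi_Q(x)=\varphi_{Q\langle x_p\rangle}(x)$ for all $Q$ and all $x\in N_X(Q)$.
\end{theorem}

Recall also that $u$ is a virtual projective module if $u_Q=0$ for all $Q\neq1$. Virtual projective modules correspond bijectively, by taking characters, to the virtual characters which vanish on $p$-singular elements.

An element $x\in\wL$ of even order is not semisimple, so its eigenvalues are $\alpha,\alpha,\beta$ for some $\alpha,\beta\in\F_4^\times$. We write $\alpha(x)$ for the repeated eigenvalue.

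\begin{construction}\label{con:theta}
For $x\in\wL$, let $\theta(x)$ be the sum, over all $x$-stable lines in $\F_4^3$, of the eigenvalue of $x$ on the line. Let $\tau(x)$ be the same sum taken over all $x$-stable complete flags. These are characters induced from linear characters of a maximal parabolic subgroup and of a Borel subgroup, and $\tau-\theta$ is a character as well. Their values on elements of even order are as follows.
\[
\begin{array}{|l|c|c|}
\hline
x&\theta(x)&\tau(x)\\
\hline
\alpha\cdot(\text{transvection})&5\alpha&9\alpha\\
\alpha\cdot(\text{regular unipotent})&\alpha&\alpha\\
\text{eigenvalues }\alpha,\alpha,\beta\text{ with }\alpha\neq\beta&\alpha+\beta&2\alpha+\beta\\
\hline
\end{array}
\]
In particular, the virtual character $\varphi_1:=\det\inv\cdot(2\theta-\tau)$ takes the value $\alpha(x)$ at each $x$ of even order. The first coordinate character of the diagonal torus of $L$ has a stabilizer of order $2$ in the Weyl group, so $\Res_L\tau$ has norm $2$ by the Mackey formula. Hence $\theta$ and $\tau-\theta$ restrict to distinct irreducible characters of $L$.
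\end{construction}

\begin{prop}\label{prop:unit}
There exists $u\in T(\bigO\wL)$ such that $e_+u=u$, the element $uu^*-1$ is a virtual projective module, and the character of $u$ is $\varphi_1$.
\end{prop}
\begin{proof}
For a nontrivial $2$-subgroup $Q$ of $\wL$, the subspace $D_Q=[\F_4^3,Q]$ has dimension $1$ or $2$. Define a linear character of $N_{\wL}(Q)/Q$ by
\[\varphi_Q(x)=\begin{cases}\det(x\mid D_Q)&\dim D_Q=1,\\ \det(x)\det(x\mid\F_4^3/D_Q)&\dim D_Q=2.\end{cases}\]
We verify the coherence condition of Theorem \ref{thm:bc}. Let $x\in N_{\wL}(Q)$ and $Q'=Q\langle x_2\rangle$. If $Q\neq1$, the only case to consider is $\dim D_Q=1$ and $\dim D_{Q'}=2$. Then $x_2$ acts nontrivially on the plane $\F_4^3/D_Q$, so $x$ has a repeated eigenvalue $\lambda$ on that plane. Therefore $\varphi_{Q'}(x)=\varphi_Q(x)\lambda^2\cdot\lambda=\varphi_Q(x)$.

Now let $Q=1\neq Q'$. If $x_2$ is a transvection, then $x$ acts on $D_{Q'}$ as $\alpha(x)$. Otherwise $x=\alpha(x)x_2$. In both cases $\varphi_{Q'}(x)=\alpha(x)=\varphi_1(x)$.

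Thus there is an element $u$ with $u_Q=\varphi_Q$ for all $Q$. We have $e_+u=u$ since $\varphi_Q(zx)=z\varphi_Q(x)$ for $z\in Z$, and $(uu^*-1)_Q=0$ for $Q\neq1$ since $\varphi_Q$ is linear.
\end{proof}

\subsection{From the unit to a $p$-permutation equivalence}

Set $\Gamma=\{(g,h)\in\wL\times\wL\mid\det g=\det h\}$, and regard $\bigO\Gamma$-modules as $\bigO L$-bimodules by restriction to $L\times L$. If $X$ and $Y$ are $\bigO\Gamma$-modules, then so is $X\otimes_{\bigO L}Y$, via $(g,h)(x\otimes y)=(g,g)x\otimes(g,h)y$. In this way, the $p$-permutation $\bigO\Gamma$-modules with twisted diagonal vertices span a ring $T^\Delta(\Gamma)$ with an anti-involution $(-)^\circ$, in which the virtual projective modules form an ideal. Induction from the diagonal copy of $\wL$ is a ring homomorphism $T(\bigO\wL)\to T^\Delta(\Gamma)$ which respects duals. It sends $X$ to $X\otimes_\bigO\bigO L$, where $(g,h)$ acts on $X$ as $g$ and on $L$ as $y\mapsto gyh\inv$.

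Let $\rho_\pm$ be the character of the $\bigO\Gamma$-module $\bigO Le_\pm$. Then
\begin{equation}\label{eq:rho}
\rho_\pm(g,h)=\frac13\sum_{z\in Z}z^{\mp1}\,\big|\{y\in L\mid zg=yhy\inv\}\big|.
\end{equation}
Among the irreducible characters of $KLe_+$, let $\mathcal{S}$ be the set of $\wL$-stable ones and $\mathcal{T}$ a set of representatives of the orbits of length $3$. For any choice of extensions $\wchi$ to $\wL$, the Wedderburn decomposition gives
\begin{equation}\label{eq:wedderburn}
\rho_+=\sum_{\chi\in\mathcal{S}}\Res_\Gamma(\wchi\times\overline{\wchi})+\sum_{\chi\in\mathcal{T}}\Ind_{L\times L}^\Gamma(\chi\times\overline{\chi}).
\end{equation}
Let $\dagger$ be the automorphism of $\Q^{\mathrm{ab}}$ which inverts the roots of unity of $3$-power order and fixes those of order prime to $3$.

\begin{lemma}\label{lem:galois}
Every irreducible character $\chi$ of $KLe_+$ satisfies $\chi^\dagger(x)=\alpha(x)\chi(x)$ for all $x\in L$ of even order. If $\chi\in\mathcal{S}$, then $\chi$ has an extension satisfying $\wchi^\dagger(x)=\alpha(x)\wchi(x)$ for all $x\in\wL$ of even order.
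\end{lemma}
\begin{proof}
Write $x=\alpha(x)x'$. Since $\alpha(x)^\dagger=\alpha(x)^2$, it suffices to show that the character value at $x'$ is fixed by $\dagger$. This is clear if $x\in L$, as then $x'$ is a $2$-element. Otherwise $x'$ is conjugate to $x_0^{\pm1}$, where $x_0$ has order $6$ and eigenvalues $1,1,\omega$. So it suffices to make $\wchi(x_0)\in\Z[\omega]$ rational. By \eqref{eq:rho} and \eqref{eq:wedderburn},
\[\sum_{\chi\in\mathcal{S}}|\wchi(x_0)|^2=\rho_+(x_0,x_0)=\tfrac13|C_L(x_0)|=4.\]
By Construction \ref{con:theta}, each of $\theta$ and $\tau-\theta$ contributes $1$ to this sum, so every term is at most $2$. As $2$ is not a norm from $\Z[\omega]$, each $\wchi(x_0)$ is $0$ or $\pm\omega^j$. Multiplying $\wchi$ by a power of $\det$ makes this value rational.
\end{proof}

\begin{theorem}\label{thm:pperm}
Any two of the blocks $B_\epsilon$ are $p$-permutation equivalent.
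\end{theorem}
\begin{proof}
We first construct $\gamma\in T^\Delta(\Gamma)$ with
\begin{equation}\label{eq:gamma}
\gamma=e_-\gamma e_+,\qquad\gamma^\circ\gamma=[\bigO Le_+],\qquad\gamma\gamma^\circ=[\bigO Le_-].
\end{equation}
By Proposition \ref{prop:unit}, the element $\gamma_0=u\otimes\bigO Le_+$ satisfies the first equation, and it satisfies the other two modulo virtual projective modules. Its character is $\varphi_1(g)\rho_+(g,h)$. Using the extensions from Lemma \ref{lem:galois}, set
\[\mu=\sum_{\chi\in\mathcal{S}}\Res_\Gamma(\wchi^\dagger\times\overline{\wchi})+\sum_{\chi\in\mathcal{T}}\Ind_{L\times L}^\Gamma(\chi^\dagger\times\overline{\chi}).\]
If $g$ has even order, then $\mu(g,h)=\alpha(g)\rho_+(g,h)=\varphi_1(g)\rho_+(g,h)$. If $g$ has odd order and $h$ has even order, then $\mu(g,h)=\alpha(h)\rho_-(g,h)$, and $\rho_\pm(g,h)=0$ by \eqref{eq:rho}. Thus $\mu$ agrees with the character of $\gamma_0$ on all $2$-singular elements of $\Gamma$. Adding a virtual projective module to $\gamma_0$, we obtain an element $\gamma=e_-\gamma e_+$ with character $\mu$.

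The map $\chi\mapsto\chi^\dagger$ is an $\wL$-equivariant bijection onto the irreducible characters of $KLe_-$. By Schur's lemma and \eqref{eq:wedderburn}, the characters of $\gamma^\circ\gamma$ and $\gamma\gamma^\circ$ are therefore $\rho_+$ and $\rho_-$. So the last two equations in \eqref{eq:gamma} hold up to virtual projective modules with zero character, and hence they hold.

We pass to $G$ by the method of Marcus \cite{Mar96}. It suffices to change one sign of $\epsilon$, say the first. Let $D=(G\times G)\cap\Gamma^n$, the subgroup of $G\times G$ generated by $L^n\times L^n$ and the diagonal. For an $\bigO\Gamma$-module $X$, set
\[\widehat{X}=\Ind_D^{G\times G}\big(X\otimes\bigO Le_{\epsilon_2}\otimes\dots\otimes\bigO Le_{\epsilon_n}\big).\]
For any $\bigO D$-module $Y$ we have $\Ind_D^{G\times G}Y=\bigO G\otimes_{\bigO L^n}Y=Y\otimes_{\bigO L^n}\bigO G$. Hence $X\mapsto\widehat{X}$ takes tensor products over $\bigO L$ to tensor products over $\bigO G$. It also preserves duals and $p$-permutation modules with twisted diagonal vertices, and it sends $\bigO Le_\pm$ to $B_{(\pm,\epsilon_2,\dots,\epsilon_n)}$. By \eqref{eq:gamma}, $\widehat{\gamma}$ is a $p$-permutation equivalence between these two blocks, as desired.
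\end{proof}

\section{Stable equivalences: the support variety}\label{sec:variety}

Our goal in this section is to show that a stable equivalence between two of the blocks $k\otimes B_\epsilon$ acts on an open subset of $V_G$, compatibly with local endotriviality.

\subsection{The variety of $G$}

\begin{notation}\label{not:variety}
In terms of matrix units, set
\[E_+=1+\F_4e_{12}+\F_4e_{13},\qquad E_-=1+\F_4e_{13}+\F_4e_{23},\qquad E_0=E_+\cap E_-.\]
These groups are $\F_4$-spaces via $g\mapsto g-1$. For $s\in\{+,-,0\}$, write $V_s=V_{E_s}=V_s^+\oplus V_s^-$, where the scalar $\omega\in\F_4$ acts on $V_s^a$ with eigenvalue $\omega^a$. We write $v=v^++v^-$ accordingly.

Call $v\in V_\pm$ \textit{regular} if $E_v$ spans $E_\pm$ over $\F_4$, or equivalently, if $v$ has trivial stabilizer in $\SL(E_\pm)\cong\SL_2(4)$. The other vectors form a union of five subspaces of codimension $2$.

For $I\in\{\pm\}^n$, set $E_I=\prod_iE_{I_i}$ and $V_I=\bigoplus_iV_{I_i}$, and let $W_I$ be the image of $N_G(E_I)$ in $\GL(V_I)$. Let $I^{(i)}$ be obtained from $I$ by changing the $i$th sign. Let $V_I^\circ$ be the set of $(v_1,\dots,v_n)\in V_I$ such that every $v_i$ is nonzero and at least one is regular. These conditions are invariant under conjugation, so the images of the sets $V_I^\circ$ form an open subset $V^\circ$ of $V_G$, with preimage $V_I^\circ$ in $V_I$.
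\end{notation}

\begin{lemma}\label{lem:structure}
The groups $E_I$ represent the conjugacy classes of maximal elementary abelian $2$-subgroups of $G$, and the following hold.
\begin{enumerate}
\item $W_I=\SL_2(4)^n\times\langle c_I\rangle$, where $c_I$ acts on $V_{I_i}^a$ as $\omega^{I_ia}$. No nontrivial element of $W_I$ fixes a hyperplane pointwise.
\item If $v\in V_I$ is conjugate to a point of $V_J$ and $v_i$ is regular, then $J_i=I_i$.
\item If $v\in V_I^\circ$, then $C_G(v)/Z^n$ is a $2$-group. If every $v_i$ is regular, then $C_G(v)=Z^n\times E_I$.
\item Fix $\epsilon$. For each $a\in\{\pm\}^n$, there is a $k\otimes B_\epsilon$-module $N_a$ which, for every $I$, is endotrivial at all $v\in V_I$ such that $v_i^{a_i}\neq0$ for all $i$. In particular, at each point of $V^\circ$ some $N_a$ is endotrivial.
\end{enumerate}
\end{lemma}
\begin{proof}
Every involution of $U$ lies in $E_+\cup E_-$, so every elementary abelian subgroup of $U$ lies in $E_+$ or $E_-$. For a regular vector $v$, the space $[\F_4^3,E_v]$ is a line if $v\in V_+$ and a plane if $v\in V_-$. This proves the first assertion and (b).

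For $s=\pm$, the normalizer of $E_s$ in $\wL$ is a maximal parabolic subgroup. It induces $\GL_2(4)$ on $E_s$, and an element $g$ acts with determinant $\det(g)^{-s}$. This gives the structure of $W_I$. Since $W_I$ acts $\F_4$-linearly on $E_I$, fixed spaces have even codimension, and (a) follows.

A regular vector of $V_s$ has stabilizer $C_{\wL}(E_s)=Z\times E_s\leq L$. Hence $C_G(v)=\prod_iC_L(v_i)$ for $v\in V_I^\circ$. The centralizer in $L$ of an involution is conjugate to $Z\times U$, which proves (c).

For $a=\pm$, extend the natural module $\F_4^3$ to $k$ along the embedding $\omega\mapsto\omega^a$. For $v\in V_\pm$, the element $u_v$ acts on it as a matrix with a single row or column given by $v^a$. By Lemma \ref{lem:elab}(b), this module and its dual are endotrivial wherever $v^a\neq0$. They have opposite central characters. An outer tensor product of $n$ such modules, restricted to $G$, gives (d).
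\end{proof}

Set $R=H^*(G,k)$, and let $\frp_I$ be the kernel of $R\to k[V_I]$. The $\frp_I$ are the minimal primes of $R$; they are distinct and have dimension $4n$. We abbreviate $\calH_{E_I}$, $\xi_{E_I}$ and $d_{E_I}$ to $\calH_I$, $\xi_I$ and $d_I$.

\begin{lemma}\label{lem:generic}
The ring $R_{\frp_I}$ is the field $k(V_I)^{W_I}$. For $k\otimes B_\epsilon$-modules $X$ and $Y$, we have
\[k(V_I)\otimes_R\Ext^*_{kG}(X,Y)\cong\Hom_{k(V_I)}(\calH_I(X),\calH_I(Y)).\]
In particular, $\Ext^*_{kG}(X,X)_{\frp_I}$ is zero or a central simple $R_{\frp_I}$-algebra of degree $\dim\calH_I(X)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:local}(c) at a point of $V_I$ with regular coordinates. It shows that $R_{\frp_I}$ is a field over which $k(V_I)$ is separable. By Quillen's theorem, $k(V_I)^{W_I}$ is purely inseparable over this field, so the two coincide. The remaining statements follow from Lemma \ref{lem:local}(c) for $X^*\otimes Y$, together with Lemma \ref{lem:elab}(a).
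\end{proof}

\subsection{The map induced by a stable equivalence}

From now until Theorem \ref{thm:main}, fix a stable equivalence $F$ from $k\otimes B_\epsilon$ to $k\otimes B_{\epsilon'}$, and set $M_a=FN_a$.

\begin{construction}
By Tate duality, $\Omega$ is a Serre functor on both stable categories. Serre functors are unique, so $F\Omega\cong\Omega F$, and $F$ induces isomorphisms of Tate Ext groups which are compatible with composition. For $k\otimes B_\epsilon$-modules $X$ and $Y$, set
\[\calE(X,Y)=\bigoplus_{j\geq0}\widehat{\Ext}{}^j_{kG}(X,Y)\cong\bigoplus_{j\geq0}\widehat{\Ext}{}^j_{kG}(FX,FY).\]
This differs from ordinary Ext only by a finite-dimensional module supported at the origin, which will play no role. The two descriptions give two actions of $R$, so $\calE(X,Y)$ is a graded $R\otimes_kR$-module. It is finitely generated over each factor, and composition is $R\otimes R$-bilinear. Let $\supp(X,Y)\subseteq V_G\times V_G$ be its support. Then $\supp(X,Y)\subseteq\supp(X,X)\cap\supp(Y,Y)$, and both projections are finite on $\supp(X,Y)$. Let $\Sigma$ be the union of all the sets $\supp(X,X)$.

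Set $N=\bigoplus_aN_a$, and let $\calR$ be the image of $R\otimes R$ in the center of $\calE(N,N)$.
\end{construction}

\begin{prop}\label{prop:linear}
Each $M_a$ has odd dimension. There are a permutation $\pi$ of $\{\pm\}^n$ and linear isomorphisms $\phi_I:V_I\to V_{\pi I}$ with the following properties.
\begin{enumerate}
\item The localization of $\calR$ at $\frp_I$ in the first factor coincides with its localization at $\frp_{\pi I}$ in the second factor. It equals both $R_{\frp_I}$ and $R_{\frp_{\pi I}}$, and the resulting isomorphism $R_{\frp_{\pi I}}\to R_{\frp_I}$ is $\phi_I^*$.
\item $([v],[\phi_Iv])\in\Sigma$ for all $v\in V_I$.
\item Fix $I$ and set $J=\pi I$. There are a permutation $\sigma$ of $\{1,\dots,n\}$ and a sign $\delta$ such that $\phi_I$ maps the $i$th summand of $V_I$ to the $\sigma(i)$th summand of $V_J$, preserving regular vectors and sending $V^a_{I_i}$ to $V^{a'}_{J_{\sigma(i)}}$, where $a'=\delta I_iJ_{\sigma(i)}a$. In particular, $\phi_I(V_I^\circ)=V_J^\circ$.
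\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:generic}, the localization of $\calE(N,N)$ at $\frp_I$ in the first factor is nonzero with center $R_{\frp_I}$. Hence the same localization of $\calR$ is the field $R_{\frp_I}$, and a unique prime $\frq_I$ of $\calR$ lies over $\frp_I$. The ring $\calR$ is finite over each factor. So $\frq_I$ has dimension $4n$, and it lies over some minimal prime $\frp_{\pi I}$ of the second factor. Applying Lemma \ref{lem:generic} to $FN$, we find in the same way that $\frq_I$ is the only prime over $\frp_{\pi I}$, and that $\calR_{\frq_I}=R_{\frp_{\pi I}}$. Thus $\pi$ is injective, hence a permutation. Moreover, $\calE(N_a,N_a)_{\frq_I}$ is one-dimensional over this field. Therefore $\dim\calH_{\pi I}(M_a)=1$, and $M_a$ has odd dimension.

The integral closure of the graded domain $\calR/\frq_I$ is also the integral closure of $R/\frp_I$ and of $R/\frp_{\pi I}$. This gives a graded isomorphism $k[V_{\pi I}]^{W_{\pi I}}\to k[V_I]^{W_I}$, and Lemma \ref{lem:lift} provides $\phi_I$ satisfying (a). The homomorphism $R\otimes R\to k[V_I]$ defined by $v\mapsto([v],[\phi_Iv])$ then factors through $\calR/\frq_I$, which proves (b).

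Finally, $\phi_I$ conjugates $W_I$ to $W_J$. It therefore permutes the $n$ factors $\SL_2(4)$ and their commutator spaces, which are the $n$ summands, and it preserves regularity. It also conjugates the central element $c_I$ to $c_J^\delta$ for some sign $\delta$. Comparing eigenvalues gives $I_ia=\delta J_{\sigma(i)}a'$, which proves (c).
\end{proof}

\begin{prop}\label{prop:graph}
For either projection $\Sigma\to V_G$, each point of $V^\circ$ has exactly one preimage. Consequently, the maps $\phi_I$ induce a homeomorphism $\phi:V^\circ\to V^\circ$, whose graph is $\Sigma\cap(V^\circ\times V_G)=\Sigma\cap(V_G\times V^\circ)$.
\end{prop}
\begin{proof}
Existence of preimages follows from Proposition \ref{prop:linear}. For uniqueness, it suffices by symmetry to consider the first projection. Let $(v,v')\in\supp(X,X)$ with $v\in V^\circ$, and let $\ell$ be the closure of its orbit under the action of $k^\times$ given by the grading.

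A homogeneous element $\zeta\in R\otimes R$ of degree $j>0$ defines a morphism $X\to\Omega^{-j}X$ in the stable category of $k\otimes B_\epsilon$. Let $X_\zeta$ be its cone. The long exact sequences of this triangle are $R\otimes R$-linear, because composition is bilinear. By Nakayama's lemma, replacing $X$ with $X_\zeta$ in either variable of $\supp(-,-)$ intersects the support with the zero locus of $\zeta$, away from the origin. Repeating this with generators of the ideal of $\ell$, we obtain a module $Y$ with $\supp(Y,Y)=\ell$. In particular, $v\in V_G(Y)$.

Choose $a$, depending only on $v$, so that $N_a$ is endotrivial at $v$. As $Y$ is a summand of $N_a\otimes N_a^*\otimes Y$, we have $v\in V_G(N_a^*\otimes Y)$. Lemmas \ref{lem:local}(b) and \ref{lem:structure}(c) now give $\calE(N_a,Y)_v\neq0$. So $\supp(N_a,Y)$ is a nonzero closed cone in $\ell$, and hence equals $\ell$. It follows that $(v,v')\in\supp(N_a,N_a)$. But $\calE(N_a,N_a)_v=R_v$, so $\supp(N_a,N_a)$ has only one point over $v$. This proves uniqueness.

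Thus $\phi([v])=[\phi_Iv]$ is a well-defined bijection. It is a homeomorphism because the surjection $\coprod_IV_I^\circ\to V^\circ$ is finite, hence closed.
\end{proof}

\begin{theorem}\label{thm:endotrivial}
If $N_a$ is endotrivial at $v\in V^\circ$, then $M_a$ is endotrivial at $\phi(v)$.
\end{theorem}
\begin{proof}
We compare multiplicities of associated primes. For a finitely generated graded module $\mathcal{M}$ and a closed cone $T$, let $\mathcal{M}[T]$ be the largest submodule supported in $T$. For an irreducible closed cone $T\subseteq V_G$ and an $R$-module $\mathcal{M}$, set
\[m_T(\mathcal{M})=\lim_{t\to1}\,(1-t)^{\dim T}\sum_j\dim_k\mathcal{M}[T]^j\,t^j.\]
This number is nonnegative and additive on direct sums. It is positive exactly when $T$ is defined by an associated prime of $\mathcal{M}$.

Let $\mathcal{C}$ be the set of irreducible closed cones which meet $V^\circ$. For $T\in\mathcal{C}$, let $T'$ be the closure of $\phi(T\cap V^\circ)$. Then $T\mapsto T'$ is a dimension-preserving permutation of $\mathcal{C}$. We claim that
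\begin{equation}\label{eq:mult}
m_T(\Ext^*_{kG}(N_a,N_a))=m_{T'}(\Ext^*_{kG}(M_a,M_a)).
\end{equation}
Set $\mathcal{M}=\calE(N_a,N_a)$, and let $\widehat{T}$ be the closure of the graph of $\phi$ over $T\cap V^\circ$. By Proposition \ref{prop:graph}, the quotient $\mathcal{M}[T\times V_G]/\mathcal{M}[\widehat{T}]$ is supported over $T\setminus V^\circ$, so it has dimension less than $\dim T$. The same holds for $\mathcal{M}[V_G\times T']/\mathcal{M}[\widehat{T}]$, using the second projection. Both sides of \eqref{eq:mult} can therefore be computed from the Hilbert series of $\mathcal{M}[\widehat{T}]$, which proves the claim.

If $N_a$ is endotrivial at some point of $T$, then $m_T(H^*(G,\fsl(N_a)))=0$, and \eqref{eq:mult} becomes
\begin{equation}\label{eq:mult2}
m_T(R)=m_{T'}(R)+m_{T'}\big(H^*(G,\fsl(M_a))\big).
\end{equation}
Such an $a$ exists for every $T\in\mathcal{C}$, so $m_T(R)\geq m_{T'}(R)$ throughout. Only finitely many of these numbers are nonzero, and summing over $\mathcal{C}$ shows that equality always holds. Hence the last term of \eqref{eq:mult2} vanishes.

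Now suppose $N_a$ is endotrivial at $v$, but $M_a$ is not endotrivial at $\phi(v)$. By Lemma \ref{lem:local}(b), the point $\phi(v)$ lies on an irreducible component $T'$ of the support of $H^*(G,\fsl(M_a))$. The corresponding cone $T$ contains $v$, and the last term of \eqref{eq:mult2} is positive, a contradiction.
\end{proof}

\section{Stable equivalences: the local degrees}\label{sec:degrees}

We now show that local degrees determine the central character, and that $F$ preserves their differences.

\begin{lemma}\label{lem:congruence}
Fix $I$, an index $i$ and a sign $a$, and set $E=E_I\cap E_{I^{(i)}}$. Let $X$ be a $k\otimes B_\epsilon$-module. Suppose that $X$ is endotrivial at every point of $V_E$ outside the union of the hyperplane $v_i^a=0$ and a closed subset of codimension at least $2$. Then
\[d_I(X)-d_{I^{(i)}}(X)\equiv-I_i\,a\,\epsilon_i\mod3.\]
\end{lemma}
\begin{proof}
By symmetry, we may assume $I_i=+$. Let $m$ be the left hand side, and let $y$ be a linear form defining the hyperplane. Let $\xi_+,\xi_-\in\calH_E(X)$ be the restrictions of $\xi_I(X)$ and $\xi_{I^{(i)}}(X)$. By Construction \ref{con:degree}, both generate $H^*(E,X)_v$ wherever $X$ is endotrivial. Their ratio is a homogeneous rational function of degree $m$ whose divisor is supported on $y=0$. After rescaling, we therefore have $\xi_+=y^m\xi_-$.

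Consider the following element of the $i$th factor of $L^n$:
\[t=\operatorname{diag}(\omega,1,\omega\inv)=\omega\cdot\operatorname{diag}(1,\omega\inv,\omega)=\omega\inv\cdot\operatorname{diag}(\omega\inv,\omega,1).\]
The matrix $\operatorname{diag}(1,\omega\inv,\omega)$ lies in a subgroup $\SL_2(4)$ of $N_G(E_I)$. This subgroup is perfect, so it fixes $\xi_I(X)$. Hence $t\xi_+=\omega^{\epsilon_i}\xi_+$. In the same way, the second factorization gives $t\xi_-=\omega^{-\epsilon_i}\xi_-$. On the other hand, $t$ acts on $E_0$ as the scalar $\omega^2$, so $ty=\omega^{-2a}y$. We conclude that $\epsilon_i\equiv-2am-\epsilon_i$, that is, $m\equiv-a\epsilon_i\bmod3$.
\end{proof}

\begin{lemma}\label{lem:differences}
For all $I,a,b\in\{\pm\}^n$, we have $d_I(N_a)-d_I(N_b)=d_{\pi I}(M_a)-d_{\pi I}(M_b)$.
\end{lemma}
\begin{proof}
For $f\in\calE(N_a,N_b)$ homogeneous of degree $j>0$, define $\langle f\rangle\in k[V_I]$ by $f\xi_I(N_a)=\langle f\rangle\xi_I(N_b)$. This polynomial is homogeneous of degree $j+d_I(N_a)-d_I(N_b)$.

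Let $v\in V_I$ be a point at which every $v_i$ is regular and every $v_i^\pm$ is nonzero. By Lemma \ref{lem:elab}(c), some element of $\Ext^*_{kE_I}(N_a,N_b)_v$ sends $\xi_I(N_a)$ to $\xi_I(N_b)$. By Lemma \ref{lem:local}(c), some $\langle f\rangle$ is then nonzero at $v$. The remaining points of $V_I$ form a subset of codimension $2$, so the polynomials $\langle f\rangle$ have no common factor. By Theorem \ref{thm:endotrivial}, the same argument applies to the polynomials $\langle Ff\rangle\in k[V_{\pi I}]$ defined by $M_a$ and $M_b$.

The localization of $\calE(N_a,N_b)$ at $\frp_I$ is one-dimensional over $R_{\frp_I}$, and $\langle f\rangle/\langle f'\rangle$ is the ratio of $f$ and $f'$ in this space whenever $\langle f'\rangle\neq0$. By Proposition \ref{prop:linear}(a), there is thus a nonzero rational function $c$ with $\phi_I^*\langle Ff\rangle=c\langle f\rangle$ for all $f$. As neither family has a common factor, $c$ is constant. Comparing degrees completes the proof.
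\end{proof}

\begin{theorem}\label{thm:main}
For $\epsilon,\epsilon'\in\{\pm1\}^n$, the following are equivalent.
\begin{enumerate}
\item $|\sum_i\epsilon_i|=|\sum_i\epsilon_i'|$.
\item $B_\epsilon$ and $B_{\epsilon'}$ are isomorphic $\bigO$-algebras.
\item $k\otimes B_\epsilon$ and $k\otimes B_{\epsilon'}$ are derived equivalent.
\item $k\otimes B_\epsilon$ and $k\otimes B_{\epsilon'}$ are stably equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
Permuting the factors of $G$ permutes the signs $\epsilon_i$, and applying the field automorphism to all factors replaces $\epsilon$ with $-\epsilon$. So (a) implies (b). Clearly (b) implies (c), and (c) implies (d) by \cite{Ric89}.

Assume (d), and let $F$ be as before. Take $I=(+,\dots,+)$, and let $J,\sigma,\delta$ be as in Proposition \ref{prop:linear}(c). Fix $i$ and set $j=\sigma(i)$.

We first show that $\pi(I^{(i)})=J^{(j)}$. Choose $v\in V_I\cap V_{I^{(i)}}$ with $v_i\neq0$ and all other coordinates regular. Since $n\geq2$, we have $[v]\in V^\circ$. By Proposition \ref{prop:graph}, the point $\phi_Iv$ is conjugate to a point of $V_{\pi(I^{(i)})}$. All its coordinates except the $j$th are regular, so $\pi(I^{(i)})$ is $J$ or $J^{(j)}$ by Lemma \ref{lem:structure}(b). The former is impossible, as $\pi$ is injective.

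Next, let $a\in\{\pm\}^n$. By Lemmas \ref{lem:structure}(d) and \ref{lem:congruence},
\[d_I(N_a)-d_{I^{(i)}}(N_a)\equiv-a_i\epsilon_i\mod3.\]
Define $a'$ by $a'_{\sigma(l)}=\delta J_{\sigma(l)}a_l$. By Theorem \ref{thm:endotrivial}, $M_a$ is endotrivial at every $w\in V_J^\circ$ with $w_l^{a'_l}\neq0$ for all $l$. Inside $V_J\cap V_{J^{(j)}}$, this excludes only the hyperplane $w_j^{a'_j}=0$ and a subset of codimension at least $2$. So Lemma \ref{lem:congruence}, applied to the block $B_{\epsilon'}$, gives
\[d_J(M_a)-d_{J^{(j)}}(M_a)\equiv-J_ja_j'\epsilon'_j=-\delta a_i\epsilon_j'\mod3.\]
From each of these two congruences, subtract the same congruence for $-a$. By Lemma \ref{lem:differences} for $I$ and $I^{(i)}$, the resulting left hand sides are equal. Therefore $2\epsilon_i\equiv2\delta\epsilon_j'\bmod3$. Thus $\epsilon'_{\sigma(i)}=\delta\epsilon_i$ for all $i$, and (a) follows.
\end{proof}

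Together with Theorem \ref{thm:pperm}, this proves the first theorem of the introduction. A derived equivalence over $\bigO$ induces one over $k$, so we obtain the following.

\begin{corollary}
For each $n\geq2$, there are $\lfloor n/2\rfloor+1$ blocks with defect group $U^n$ which are pairwise $p$-permutation equivalent, but pairwise derived inequivalent over both $\bigO$ and $k$. No $p$-permutation equivalence between two of them is the Euler characteristic of a complex inducing a derived or stable equivalence.
\end{corollary}

\section{Hochschild cohomology: the case of arbitrary $p$}\label{sec:hh}

In this section $p$ is any prime, $G$ and $H$ are arbitrary finite groups, and $\Bbbk$ denotes $\bigO$ or $k$. Since Hochschild cohomology is torsion in positive degrees, it cannot be studied directly by characters. We show instead that \textit{identities between operations} on it can be verified on characters. The description of the cup product by spans follows Siegel--Witherspoon \cite{SW99} and Bouc \cite{Bou03}.

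\subsection{Operations on finite groupoids}

\begin{definition}
Call a functor $f:\calZ\to\calX$ between finite groupoids \textit{admissible} if it has $p'$-kernels on automorphism groups. It then induces a map $f_!:H^*(\calZ,\Bbbk)\to H^*(\calX,\Bbbk)$. For a group homomorphism $f$, this is the inverse of inflation, followed by transfer from the image of $f$, divided by $|\ker f|$. The maps $f_!$ are functorial and compatible with cross products, and the Mackey formula gives base change for $2$-pullbacks.

An \textit{operation} from $\calY$ to $\calX$ is an $\bigO$-linear combination of spans $\calX\xleftarrow{f}\calZ\xrightarrow{g}\calY$ with $f$ admissible. A span acts on cohomology as $f_!g^*$. Operations are composed by $2$-pullback, and we may form their cartesian products.

For a finite $p$-group $Q$, let $h_Q(\calX)$ be the space of $K$-valued functions on the isomorphism classes of the groupoid $\operatorname{Fun}(BQ,\calX)$. Operations act on $h_Q$ by the same formula, where $f_!$ sums over the homotopy fiber, weighting each object by the reciprocal of the order of its automorphism group. This action respects composition, since $\operatorname{Fun}(BQ,-)$ preserves $2$-pullbacks. Moreover, $h_Q(\calX\times\calY)=h_Q(\calX)\otimes h_Q(\calY)$.
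\end{definition}

\begin{lemma}\label{lem:detect}
An operation which acts as zero on $h_Q$ for every finite $p$-group $Q$ acts as zero on $H^*(-,\Bbbk)$.
\end{lemma}
\begin{proof}
Transfer from a Sylow $p$-subgroup is surjective on cohomology, and restriction to a Sylow $p$-subgroup is injective. We may therefore assume $\calX=BP$ and $\calY=BP'$ for $p$-groups $P$ and $P'$.

Consider a connected span $BP\xleftarrow{f}BX\xrightarrow{g}BP'$. The $p'$-group $O=\ker f$ lies in the kernel of $g$, so both maps factor through $q:X\to\overline{X}=X/O$. Choose a complement to $O$, so that $O$ becomes an $\overline{X}$-set by conjugation. On cohomology, $q_!q^*$ is multiplication by $|O|\inv$. On $h_Q(B\overline{X})$, it is multiplication by the function $\psi\mapsto|O^{\psi(Q)}|\inv$, because the lifts of $\psi:Q\to\overline{X}$ to $X$ form a single $O$-orbit.

On the other hand, an $\overline{X}$-set $Y$ defines a span $B\overline{X}\leftarrow Y/\!/\overline{X}\to B\overline{X}$ through its action groupoid. This span acts as $|Y|$ on cohomology and as $\psi\mapsto|Y^{\psi(Q)}|$ on $h_Q$. The Burnside algebra of the $p$-group $\overline{X}$ over $\bigO$ is local, so $[O]$ is a unit in it. We may thus replace $q_!q^*$ with $[O]\inv$ without changing either action.

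The operation now has the form $\sum c_{S,g}[S,g]$, where $[S,g]$ is the span given by a subgroup $S\leq P$ and a homomorphism $g:S\to P'$, and the pairs $(S,g)$ are taken up to $P\times P'$-conjugacy. For $\lambda\in h_Q(BP')$ and $\psi:Q\to P$, we have
\[([S,g]\lambda)(\psi)=\sum_{xS\in(P/S)^{\psi(Q)}}\lambda(g\circ c_x\inv\circ\psi),\]
where $c_x$ is conjugation by $x$. Suppose some $c_{S,g}$ is nonzero, and choose one with $|S|$ maximal. Take $Q=S$, let $\psi$ be the inclusion, and let $\lambda$ be the indicator function of the class of $g$. Then only $[S,g]$ contributes, and it contributes a positive integer multiple of $c_{S,g}$. This contradicts the hypothesis.
\end{proof}

\subsection{The operation of a $p$-permutation equivalence}

Let $\calL G=G/\!/G$ be the action groupoid for conjugation. Then $\HH^*(\Bbbk G)\cong H^*(G,\Bbbk G)=H^*(\calL G,\Bbbk)$, and the cup product is induced by the multiplication of $\Bbbk G$ \cite{SW99}. In other words, it is the cross product followed by the operation
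\[\calL G\longleftarrow(G\times G)/\!/G\longrightarrow\calL G\times\calL G,\]
whose left arrow is multiplication. Write $C_G(\psi)$ for the centralizer of the image of a homomorphism $\psi$. Identifying a function $\lambda$ with the tuple of elements $\sum_g\lambda(\psi,g)g$, we have
\[h_Q(\calL G)=\prod_{\psi}Z(KC_G(\psi)),\]
where $\psi$ runs over the conjugacy classes of homomorphisms $Q\to G$. The same operation induces the usual product on this algebra. For an irreducible character $\chi$ of $C_G(\psi)$, the element $\sum_g\chi(g\inv)g$ is a nonzero multiple of a primitive idempotent. We call these elements the \textit{character basis} of $h_Q(\calL G)$.

\begin{construction}\label{con:operation}
Let $\gamma$ be a virtual $p$-permutation $\bigO[G\times H]$-module with twisted diagonal vertices. Then $\gamma$ is an integral combination of modules $\Ind_X^{G\times H}\nu$, where $X$ has a normal twisted diagonal Sylow $p$-subgroup and $\nu$ is a linear character of $p'$-order. Indeed, the Green correspondence and induction on vertices reduce this to projective modules for the groups $N_{G\times H}(P)/P$ with $P$ twisted diagonal. By Brauer induction, these are integral combinations of modules induced from linear characters of $p'$-subgroups.

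Fix such an expression. Both projections of $X$ have $p'$-kernel, so we may attach to $\Ind_X^{G\times H}\nu$ the operation
\[\sum_x\nu(x)\inv\,\big[\calL G\longleftarrow BC_X(x)\longrightarrow\calL H\big].\]
Here $x=(g,h)$ runs over the conjugacy classes of $X$, and $BC_X(x)$ maps to the components $BC_G(g)$ and $BC_H(h)$. Let $t_\gamma$ be the resulting operation from $\calL H$ to $\calL G$.
\end{construction}

\begin{lemma}\label{lem:signed}
Let $\gamma$ be a $p$-permutation equivalence between blocks $\bigO Gb$ and $\bigO Hc$. In the character bases, the matrix of $t_\gamma$ on $h_Q$ has entries in $\{0,\pm1\}$, with at most one nonzero entry in each row and column, and the matrix of $t_{\gamma^\circ}$ is its transpose. For $Q=1$, the maps $t_{\gamma^\circ}t_\gamma$ and $t_\gamma t_{\gamma^\circ}$ are multiplication by $c$ and $b$ respectively.
\end{lemma}
\begin{proof}
For $\psi:Q\to G$ and $\psi':Q\to H$, let $\gamma(\psi,\psi')$ be the lift to $\bigO$ of the Brauer construction of $\gamma$ at the image of $(\psi,\psi')$. Let $\mu_{\psi,\psi'}$ be its character on $C_G(\psi)\times C_H(\psi')$. We claim that
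\[(t_\gamma\lambda)(\psi,g)=\sum_{\psi'}\frac{1}{|C_H(\psi')|}\sum_{h\in C_H(\psi')}\mu_{\psi,\psi'}(g\inv,h\inv)\,\lambda(\psi',h).\]
It suffices to check this for $\Ind_X^{G\times H}\nu$. Pushing $\nu\inv$ forward along $\calL X\to\calL G\times\calL H$ gives the sum of $\nu(y\inv(g,h)y)\inv$ over the cosets $yX$ fixed by both $Q$ and $(g,h)$. This is $\mu_{\psi,\psi'}(g\inv,h\inv)$, since the Brauer construction is the monomial module on the $Q$-fixed cosets. Multiplying by $\lambda$ and pushing forward to $\calL G$ proves the claim.

Thus, in the character bases, $t_\gamma$ is the integer matrix given by tensoring with the virtual bimodules $\gamma(\psi,\psi')$. The Brauer construction commutes with duals, so $t_{\gamma^\circ}$ is the transpose. The formula for the Brauer construction of a tensor product of modules with twisted diagonal vertices \cite[Section 7]{BP20} reads
\[(\gamma^\circ\otimes_{\bigO G}\gamma)(\psi'',\psi')=\sum_\psi\gamma^\circ(\psi'',\psi)\otimes_{\bigO C_G(\psi)}\gamma(\psi,\psi').\]
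(All terms vanish unless the homomorphisms involved have the same kernel, so one may assume they are injective.) Therefore $t_{\gamma^\circ}t_\gamma$ is the matrix attached to the bimodule $\bigO Hc$. On the factor $Z(KC_H(\psi'))$, this is multiplication by the idempotent lifting the Brauer image of $c$. In particular, it is a diagonal matrix with entries $0$ and $1$. So the columns of the integer matrix $t_\gamma$ are pairwise orthogonal and have norm at most $1$. Exchanging the roles of $G$ and $H$ gives the remaining assertion.
\end{proof}

\begin{theorem}\label{thm:hh}
Let $A=\bigO Gb$ and $B=\bigO Hc$ be $p$-permutation equivalent blocks. Then $\HH^*(\Bbbk\otimes A)\cong\HH^*(\Bbbk\otimes B)$ as Gerstenhaber algebras.
\end{theorem}
\begin{proof}
Let $\gamma$ be a $p$-permutation equivalence, and set $t=t_\gamma$ and $t^\circ=t_{\gamma^\circ}$. By Lemma \ref{lem:signed}, $t$ sends each primitive idempotent of $h_Q(\calL H)$ to a multiple of a primitive idempotent, and distinct primitive idempotents have orthogonal images. Moreover, $t^\circ t$ is multiplication by an idempotent. Checking on primitive idempotents, we obtain the identities
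\begin{equation}\label{eq:identities}
t(xy)\,t(w)=t(x)\,t(yw),\qquad t^\circ t(xy)=t^\circ t(x)\,y,\qquad tt^\circ t=t
\end{equation}
on every $h_Q$, and likewise with $t$ and $t^\circ$ interchanged. Each identity compares the actions of two operations; the first compares operations from $(\calL H)^3$ to $\calL G$. By Lemma \ref{lem:detect}, applied to cross products, the identities also hold in Hochschild cohomology over $\Bbbk$.

In degree zero, the action of an operation on $H^0(-,\bigO)$ is the restriction of its action on $h_1$. So $t^\circ t(1)=c$ and $tt^\circ(1)=b$. By \eqref{eq:identities}, $t^\circ t$ and $tt^\circ$ are multiplication by $c$ and $b$ in all degrees, and $t$ restricts to a graded isomorphism $\HH^*(\Bbbk\otimes B)\to\HH^*(\Bbbk\otimes A)$. Set $z=t(c)$. The first identity with $w=c$ gives $z\,t(xy)=t(x)t(y)$. Taking $x=y=t^\circ(b)$ shows that $z$ is a unit of $Z(\Bbbk\otimes A)$. Therefore $\Phi=z\inv t$ is an isomorphism of graded algebras.

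It remains to consider the bracket. It is determined by the Batalin--Vilkovisky operator $\Delta$ through the formula
\begin{equation}\label{eq:bv}
[x,y]=(-1)^{|x|}\Delta(xy)-(-1)^{|x|}\Delta(x)y-x\Delta(y).
\end{equation}
By \cite[Theorem 1.1]{BKL21}, $\Delta$ is a sum of operators $\Delta_g$ on the groups $H^*(C_G(g),\Bbbk)$. These are natural for homomorphisms of groups with a chosen central element, and they commute with transfer from subgroups containing that element. Hence $\Delta$ commutes with each span in Construction \ref{con:operation}, so $t\Delta=\Delta t$. Since $\Delta(z)=0$ for degree reasons, we find
\[\Phi\Delta\Phi\inv(y)=z\inv\Delta(zy)=\Delta(y)+z\inv[z,y].\]
The map $z\inv[z,-]$ is a derivation of degree $-1$, and adding such a derivation to $\Delta$ does not change the right hand side of \eqref{eq:bv}. Thus $\Phi$ preserves the bracket, as desired.
\end{proof}

Two questions remain open. First, the proof of Theorem \ref{thm:endotrivial} uses that the centralizer of a transvection in $\SL_3(4)$ is nilpotent, which fails in $\SL_3(q)$ for every other $q\equiv1\bmod3$. We ask whether, for odd $p$, there are nevertheless $p$-permutation equivalent blocks which are not derived equivalent. Second, our examples depend on a nontrivial central character. Are $p$-permutation equivalent \textit{principal} blocks always derived equivalent?

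\end{document}
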